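\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Andreev current through ultrasmall NIS junctions at arbitrary
impedance: closed form and crossover to quasiparticle tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature Andreev current through an ultrasmall NIS junction is
derived for an arbitrary electromagnetic environment and for all voltages
below the quasiparticle threshold, together with the exact form of its
threshold singularity. For a series resistance $R_E$ of any size and fast
charge relaxation, the whole characteristic is a single integral over a
squared hypergeometric function. The logarithmic divergence of the low- and
high-impedance limits is replaced by a threshold power law with exponent
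$2e^2R_E/h$. For $R_E<h/2e^2$ the leading terms of all orders in the
tunneling are summed, which gives the crossover to quasiparticle tunneling.
The conductance at the gap voltage then scales with the barrier transmission
$\tau$ as $\tau^{4e^2R_E/h}$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

An electron crossing a junction of small capacitance $C$ can leave part of
its energy in the external circuit. For single-electron tunneling this is
described, at any impedance, by the probability $P(E)$ of losing the energy
$E$ \cite{dev,ing}. Below the gap $\Delta$ of an NIS junction, however, charge
is carried by Andreev reflection \cite{andr,btk,hek}. The two electrons tunnel
one after the other, and the circuit evolves between the two events. The
delay grows without bound as the voltage approaches the quasiparticle
threshold. The pair can then no longer be treated as one particle of charge
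$2e$.

H\"adicke and Krech \cite{hk} calculated the subgap characteristic at $T=0$
for a series resistance $R_E\to0$ and $R_E\to\infty$. In the first case
\begin{equation}
I(V)=\frac{G_A\Delta}{2e}\ln\frac{\Delta+eV}{\Delta-eV}\;,
\label{low}
\end{equation}
where $G_A$ is the zero-bias Andreev conductance. In the second case a similar
divergence appears at $eV=\Delta+E_c$, with $E_c=e^2/2C$. They noted that
finite resistances and higher orders of perturbation theory should smooth the
singularity, but calculated neither effect.

Finite impedances were considered by Hesse and Diener and by Bardas
\cite{early}. Huck, Hekking and Kramer \cite{huck} included interference in
the normal metal and neglected the delay. Closest to the present work is that
of Recher and Loss \cite{rl}. They kept the delay in the four-point phase
correlator and obtained the low-voltage power law with its prefactor, as well
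as the Coulomb gap at large resistance. Other studies concern energies far
below the gap \cite{gz,liu}, or expand to first order in the impedance
\cite{lcm,dim}. The threshold logarithm has been cut off with a lifetime
broadening \cite{ap,dim}. To our knowledge, neither the complete subgap
characteristic nor the behavior at the threshold has been obtained
analytically for $R_E$ of the order of $R_Q=h/e^2$.

Here we solve both problems for ballistic motion of the electrons at $T=0$.
After introducing the model (Sec.~\ref{sec2}) and the correlation function
(Sec.~\ref{sec3}), we obtain the conductance and its threshold law
(\ref{thr}) for any environment (Sec.~\ref{sec4}). The Ohmic case is solved
by Eqs.~(\ref{I0}) and (\ref{main}) (Sec.~\ref{sec5}). These are exact
statements about the fourth order in the tunneling Hamiltonian. Finally, we
sum the leading terms of all orders and find the crossover to quasiparticle
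tunneling, Eq.~(\ref{cross}) (Sec.~\ref{sec6}).

\section{The model}
\label{sec2}

We set $\hbar=1$ and $u=eV>0$. The Hamiltonian is $H=H_N+H_S+H_E+H_T$. The
first three terms describe a normal metal, a BCS superconductor and the
harmonic modes of the circuit, with ground-state energies set to zero.
Tunneling is described by
\begin{equation}
H_T=\sum_{n,\sigma}t_n\,\psi^\dagger_{n\sigma}c_{n\sigma}\,U e^{-iut}
+\mathrm{H.c.}\;,\qquad U=e^{i\Phi}\;.
\label{ham}
\end{equation}
Here $c_{n\sigma}$ and $\psi_{n\sigma}$ annihilate an electron of channel $n$
at the barrier, on the normal and the superconducting side, respectively, and
$\Phi$ is the fluctuating phase. The normal-state densities of states $\nu_N$
and $\nu_S$ per spin and channel are constant. We put
\[
\tau_n=4\pi^2t_n^2\nu_N\nu_S\ll1\;,\qquad
G_A=\frac{e^2}{h}\sum_n\tau_n^2\;.
\]

The environment enters through the function \cite{dev,ing}
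\begin{equation}
L(s)=\langle0|U^\dagger e^{-sH_E}U|0\rangle=\int\D E\,P(E)e^{-sE}
=\exp\Big[-E_0s-\int\D\mu(\omega)\,(1-e^{-\omega s})\Big]\;,
\label{L}
\end{equation}
where $\D\mu=(2\Re Z_t(\omega)/R_Q)\,\D\omega/\omega$ for $\omega>0$. The total
impedance $Z_t$ includes the junction capacitance. The constant $E_0$ allows
for a delta peak of $\Re Z_t$ at $\omega=0$, and
$E_0+\int\omega\,\D\mu=E_c$. The ideal high-impedance environment has $\mu=0$
and $E_0=E_c$. Every circuit with a finite dc resistance has $E_0=0$.

The support of $P$ begins at $E_0$, so quasiparticle tunneling sets in at
$u_{\rm th}=\Delta+E_0$. We assume $E_0<\Delta$, since otherwise no Andreev
current flows below this threshold. We shall also need
\begin{equation}
F(E)=\int_{-\infty}^{E}\D E'\,P(E')\;.
\end{equation}
This is the differential conductance of the same junction in the normal state
at $eV=E$, in units of its high-voltage value. The corresponding function for
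a charge $2e$, obtained by $L\to L^4$, is denoted by $F_2$.

\section{Calculation of the correlation function}
\label{sec3}

For $u<u_{\rm th}$ no state containing quasiparticles can be reached on the
energy shell by one or two tunneling events. The fourth-order current is
therefore $2e$ times the golden-rule rate formed with the second-order
amplitude \cite{hek,rl}. The final state contains an additional Cooper pair,
two holes of energies $\ve_\uparrow,\ve_\downarrow\ge0$ in one channel, and a
state $|\alpha\rangle$ of the environment. Energy conservation requires
$\ve_\uparrow+\ve_\downarrow+E_\alpha=2u$.

The sum over the intermediate quasiparticle, weighted with the BCS coherence
factors, is $\sum_k u_kv_k/(E_k-x)=\nu_Sf(x)$, where
\begin{equation}
f(x)=\int_0^\infty\D s\,K(s)e^{xs}
=\frac{\arccos(-x/\Delta)}{\sqrt{1-x^2/\Delta^2}}\;,\qquad
K(s)=\Delta K_0(\Delta s)\;.
\label{f}
\end{equation}
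Here $K_0$ is the modified Bessel function, and the integral defines $f$ for
all $x<\Delta$. Adding the two orders in which the electrons can tunnel, we
find the amplitude $t_n^2\nu_SA_\alpha$, up to a sign, with
\[
A_\alpha=\langle\alpha|U\,[f(u-\ve_\uparrow-H_E)+f(u-\ve_\downarrow-H_E)]\,
U|0\rangle\;.
\]
On the energy shell we may write
$\ve_{\uparrow,\downarrow}=u-E_\alpha/2\mp\xi$. The voltage then drops out of
the amplitude and appears only in the range of integration:
\begin{align}
A_\alpha(\xi)&=2\int_0^\infty\D s\,K(s)\,e^{E_\alpha s/2}\cosh(\xi s)\,
\langle\alpha|Ue^{-sH_E}U|0\rangle\;,\label{amp}\\
I(V)&=\frac{G_A}{2\pi^2e}\sum_\alpha\;\int_{|\xi|<u-E_\alpha/2}\D\xi\,
|A_\alpha(\xi)|^2\;.\label{cur}
\end{align}

The sum over $\alpha$ is fixed by the four-point phase correlator
\cite{hk,rl}. Wick's theorem gives, for $p>0$,
\begin{align}
\sum_\alpha e^{-pE_\alpha}
\langle0|U^\dagger e^{-s'H_E}U^\dagger|\alpha\rangle
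\langle\alpha|Ue^{-sH_E}U|0\rangle
&=\frac{L(p)L(p+s)L(p+s')L(p+s+s')}{L(s)L(s')}\label{cor1}\\
&=L(s+s')\;\overline{e^{-pX}}\;.\label{cor2}
\end{align}
The second form follows by inserting Eq.~(\ref{L}), with
\begin{equation}
\overline{e^{-pX}}=\exp\Big[-4E_0p-\int\D\mu\,(1+e^{-\omega s})
(1+e^{-\omega s'})(1-e^{-\omega p})\Big]\;.
\label{X}
\end{equation}
This is the Laplace transform of a probability distribution, and the bar
denotes the average over it. The random variable $X$ equals $4E_0$ plus the
total energy of photons drawn from a Poisson distribution of intensity
$(1+e^{-\omega s})(1+e^{-\omega s'})\D\mu$. Thus every contribution to the
current is positive, also for $s\ne s'$. The estimates of the next two
sections rest on this fact.

\section{Andreev conductance in an arbitrary environment}
\label{sec4}

Differentiating Eq.~(\ref{cur}) picks out the end points of the $\xi$
integral. With Eq.~(\ref{cor2}), the differential conductance
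$g=\D I/\D V$ becomes
\begin{align}
g(V)&=\frac{G_A}{\pi^2}\int_0^\infty\!\D s\int_0^\infty\!\D s'\,
K(s)K(s')\,e^{u(s+s')}L(s+s')\,B(s,s')\;,\label{g}\\
B(s,s')&=\overline{\Theta(2u-X)\,[1+e^{-(2u-X)s}]\,[1+e^{-(2u-X)s'}]}\;.
\nonumber
\end{align}
For $\mu=0$ one has $X=4E_0$, and hence
$g=(G_A/\pi^2)[f(u-E_0)+f(3E_0-u)]^2\,\Theta(u-2E_0)$. The choices $E_0=0$ and
$E_0=E_c$ give the two results of Ref.~\cite{hk}.

If $B$ is replaced by 1, the double integral in Eq.~(\ref{g}) equals
\[
S(u)=\int\D E\,P(E)f(u-E)^2\;.
\]
To estimate $B$, we split the intensity in Eq.~(\ref{X}) and write
$X=3E_0+Y+Y'$. The variable $Y$ has the distribution $P$. The variable
$Y'\ge0$ is independent of it and belongs to the intensity
$(e^{-\omega s}+e^{-\omega s'}+e^{-\omega(s+s')})\D\mu$. Conversely, adding
further independent photons raises the total intensity to $4\,\D\mu$, which
gives the distribution function $F_2$. The probability of $X\le2u$ therefore
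lies between $F_2(2u)$ and $F(2u-3E_0)$. Each square bracket in $B$ lies
between 1 and 2. Consequently,
\begin{equation}
F_2(2u)\,S(u)\le\frac{\pi^2g(V)}{G_A}\le4F(2u-3E_0)\,S(u)
\qquad(0<u<u_{\rm th})\;.
\label{bounds}
\end{equation}
Since $E_0<\Delta$, the factor $F_2(2u)$ is positive near the threshold.
Moreover, $f(x)^2\simeq\pi^2\Delta/[2(\Delta-x)]$ for $x\to\Delta$, and $f$ is
bounded elsewhere. Hence $g$ diverges at the threshold if and only if
\begin{equation}
\int\D E\,\frac{P(E)}{E-E_0}=\infty\;.
\label{crit}
\end{equation}

The amplitude of the divergence can be found exactly. Let Eq.~(\ref{crit})
hold, let $F$ be continuous at $2\Delta-E_0$, and fix a large time $s_0$. Put
$f_0=\int_0^{s_0}\D s\,K(s)e^{\Delta s}$. Since $B\le4$, the region in which
$s$ or $s'$ is less than $s_0$ contributes to the double integral at most
\[
8f_0\int\D E\,P(E)f(u-E)\le8f_0\sqrt{S(u)}\;.
\]
This is negligible compared with $S(u)\to\infty$. In the remaining region
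$\overline{Y'}\le3\int\D\mu\,\omega e^{-\omega s_0}$, which tends to zero for
$s_0\to\infty$. There we also have, for any $\eta>0$,
\[
0\le B-\mathrm{Prob}(X\le2u)\le
3e^{-\eta s_0}+3\,\mathrm{Prob}(2u-\eta<X\le2u)\;.
\]
We let $u\to u_{\rm th}$, then $s_0\to\infty$, and finally $\eta\to0$. Then $B$
tends to $F(2u_{\rm th}-3E_0)$, uniformly for $s,s'>s_0$. This proves the
threshold law
\begin{equation}
g(V)\simeq\frac{G_A\Delta}{2}\,F(2\Delta-E_0)
\int\D E\,\frac{P(E)}{\Delta+E-eV}\qquad(eV\to u_{\rm th})\;,
\label{thr}
\end{equation}
in the sense that the ratio of the two sides tends to 1. The integral belongs
to the first electron, which creates a long-lived virtual quasiparticle. The
factor $F$ belongs to the second electron, which tunnels after the modes of
the circuit have relaxed.

\section{Ohmic case}
\label{sec5}

For a series resistor one has $E_0=0$ and
\begin{equation}
\D\mu=\frac{a\,\D\omega}{\omega(1+\omega^2/\omega_c^2)}\;,\qquad
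a=\frac{2R_E}{R_Q}\;,\qquad\omega_c=\frac{1}{R_EC}\;.
\end{equation}
We put $\Omega=e^\gamma\omega_c$, where $\gamma$ is Euler's constant. The
familiar low-energy form of $P$ \cite{ing} is needed with an error bound:
\begin{equation}
e^{-E^2/\omega_c^2}P_0(E)\le P(E)\le P_0(E)\;,\qquad
P_0(E)=\frac{E^{a-1}}{\Gamma(a)\Omega^a}\quad(E>0)\;.
\label{P0}
\end{equation}
To see this, compare with $\D\mu_1=ae^{-\omega/\Omega}\D\omega/\omega$, for
which $L_1=(1+\Omega s)^{-a}$ and $P_1=P_0e^{-E/\Omega}$. Introduce an infrared
cutoff and expand $P$ and $P_1$ in the number of emitted photons. The ratio of
their normalization factors tends to 1 as the cutoff is removed, because
$\int(\D\mu-\D\mu_1)=0$ for our choice of $\Omega$. The weights of a set of
photons with $\sum_j\omega_j=E$ are in the ratio
$e^{E/\Omega}\prod_j(1+\omega_j^2/\omega_c^2)^{-1}$. The product lies between
$e^{-E^2/\omega_c^2}$ and 1, which gives Eq.~(\ref{P0}).

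The threshold behavior now follows for every value of $C$. With
$\delta=\Delta-eV\to0$, Eq.~(\ref{thr}) yields for $0<a<1$
\begin{equation}
g(V)\simeq\frac{G_A\Delta}{2\Omega}F(2\Delta)\Gamma(1-a)
\Big(\frac{\delta}{\Omega}\Big)^{a-1}\;,\qquad
I_c-I(V)\simeq\frac{G_A\Delta}{2e}F(2\Delta)\frac{\Gamma(1-a)}{a}
\Big(\frac{\delta}{\Omega}\Big)^{a}\;.
\label{cusp}
\end{equation}
Here $I_c$ is the fourth-order current at $eV=\Delta$. At $a=1$ the conductance
diverges logarithmically, and for $a>1$ it is bounded by Eq.~(\ref{bounds}).
Thus $I_c$ is finite for all $0<R_E<\infty$, and $g$ diverges precisely when
$R_E\le h/2e^2$.

We turn to the complete characteristic. Let $b_\pm=(s\pm s')/2$.
Equations~(\ref{amp})--(\ref{cor1}) give
\begin{equation}
I(V)=\frac{G_A}{2\pi^2e}\int_0^\infty\!\D s\int_0^\infty\!\D s'\,
\frac{K(s)}{L(s)}\,\frac{K(s')}{L(s')}\;W_{ss'}(2u)\;.
\label{W}
\end{equation}
The function $W_{ss'}(E)$ is the convolution of five nonnegative functions on
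$E>0$. Four of them, $P(E)e^{\pm b_+E}$ and $P(E)e^{\pm b_-E}$, come from the
numerator of Eq.~(\ref{cor1}) and the factor $e^{E_\alpha(s+s')/2}$. The fifth
is the integral over the holes,
\[
4\int_{-E/2}^{E/2}\D\xi\,\cosh(\xi s)\cosh(\xi s')
=2\Big[\frac{\sinh b_+E}{b_+}+\frac{\sinh b_-E}{b_-}\Big]\;.
\]
Let $W^0$ and $I_0$ denote the results of replacing $P$ by $P_0$ in this
convolution, while $L(s)$ and $L(s')$ are kept exact. The four energies add up
to at most $2u$. Equation~(\ref{P0}) therefore implies
\begin{equation}
e^{-(2eV/\omega_c)^2}I_0(V)\le I(V)\le I_0(V)\qquad(0<eV<\Delta)\;.
\label{err}
\end{equation}

The key step is that the kernel $W^0_{ss'}$ can be diagonalized. With
$D_\pm=p^2-b_\pm^2$, its Laplace transform is
\begin{equation}
\frac{2}{\Omega^{4a}}\Big[\frac{1}{D_+^{a+1}D_-^{a}}
+\frac{1}{D_+^{a}D_-^{a+1}}\Big]
=\frac{4}{\Omega^{4a}}\,\frac{\Gamma(2a)}{\Gamma(a)^2}\int_0^1\D y\,
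\frac{[y(1-y)]^{a-1}}{[yD_++(1-y)D_-]^{2a+1}}\;.
\label{feyn}
\end{equation}
We have applied Feynman's parametrization to both terms. Their extra weights
$y$ and $1-y$ add up to 1. Now put $2y-1=\cos\theta$ and
$\rho^2=s^2+s'^2+2ss'\cos\theta$. The right-hand side becomes
$4\Omega^{-4a}\langle(p^2-\rho^2/4)^{-2a-1}\rangle_\theta$, where the normalized
average is taken with the weight $\sin^{2a-1}\theta$ on $0<\theta<\pi$. The
same weight occurs in Gegenbauer's product formula \cite{wat}, which states
for $a>0$ that
\begin{equation}
\langle j(k\rho)\rangle_\theta=j(ks)\,j(ks')\;,\qquad
j(z)=\sum_{l=0}^\infty\frac{(z/2)^{2l}}{l!\,(a+\frac12)_l}\;.
\label{geg}
\end{equation}
Here $(x)_l=\Gamma(x+l)/\Gamma(x)$, and $j$ is a normalized modified Bessel
function of order $a-\frac12$.

Expanding in $\rho^2$, we find the inverse Laplace transform of
$(p^2-\rho^2/4)^{-2a-1}$ at $E=2u$:
\begin{equation}
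\frac{(2u)^{4a+1}}{\Gamma(4a+2)}\sum_{l=0}^\infty
\frac{(\rho u/2)^{2l}}{l!\,(2a+\frac32)_l}
=\frac{2^{2a+1}}{\Gamma(2a+1)^2}\int_0^u\D k\,k^{2a}(u^2-k^2)^a\,j(k\rho)\;.
\label{inv}
\end{equation}
The equality holds term by term. Indeed, the beta integral and the duplication
formula give
\[
\int_0^1\D x\,x^{2a+2l}(1-x^2)^a
=\frac{4^a\,\Gamma(2a+1)^2}{\Gamma(4a+2)}\,
\frac{(a+\frac12)_l}{(2a+\frac32)_l}\;.
\]
After Eq.~(\ref{inv}) is averaged with the help of Eq.~(\ref{geg}), the
integrals over $s$ and $s'$ in Eq.~(\ref{W}) factorize:
\begin{equation}
I_0(V)=\frac{G_A}{e}\,\frac{4^{a+1}}{\pi^2\Gamma(2a+1)^2\Omega^{4a}}
\int_0^{u}\D k\,k^{2a}(u^2-k^2)^a\mathcal{A}(k)^2\;,\qquad
\mathcal{A}(k)=\int_0^\infty\D s\,\frac{K(s)}{L(s)}\,j(ks)\;.
\label{I0}
\end{equation}
Equations~(\ref{err}) and (\ref{I0}) hold for all $R_E$ and $C$.

Let the charge relaxation now be fast, $\Delta/\omega_c\to0$ at fixed $a$. Then
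$I/I_0\to1$ in the entire subgap region, and $1/L(s)$ may be replaced by
$(\Omega s)^a$. The replacement is justified by dominated convergence, because
$L_1/L$ is bounded and $j(ks)\le\cosh ks$. Using
$\int_0^\infty\D x\,x^\beta K_0(x)=2^{\beta-1}\Gamma(\frac{1+\beta}{2})^2$ for
each term of $j$, we obtain
\begin{equation}
\mathcal{A}(x\Delta)=2^{a-1}\Gamma\Big(\frac{1+a}{2}\Big)^2
\Big(\frac{\Omega}{\Delta}\Big)^a\,
{}_2F_1\Big(\frac{1+a}{2},\frac{1+a}{2};a+\frac12;x^2\Big)\;.
\label{A}
\end{equation}
Euler's transformation extracts a factor $(1-x^2)^{-1/2}$ from the
hypergeometric function. With $v=eV/\Delta$ and the duplication formula, the
Andreev current takes the form
\begin{align}
I(V)&=\frac{G_A\Delta}{e}\,\frac{(\Delta/\Omega)^{2a}}{\Gamma(1+a)^2}
\int_0^v\D x\,\frac{x^{2a}(v^2-x^2)^a}{1-x^2}\,\Psi_a(x)^2
\qquad(0<v<1)\;,\label{main}\\
\Psi_a(x)&=\frac{\Gamma(\frac{1+a}{2})^2}{\sqrt\pi\,\Gamma(a+\frac12)}\;
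{}_2F_1\Big(\frac a2,\frac a2;a+\frac12;x^2\Big)\;.\nonumber
\end{align}
The function $\Psi_a$ increases with $x$, and $\Psi_a(1)=1$ by Gauss' theorem.
Equation~(\ref{main}) includes the emission of any number of photons and is
valid for every resistance. At the critical value $R_E=h/2e^2$ it gives
\begin{equation}
g(V)=\frac{8G_A}{\pi^2}\Big(\frac{\Delta}{\Omega}\Big)^2\,v
\int_0^v\D x\,\frac{\arcsin^2x}{1-x^2}\;.
\end{equation}

Three limits provide checks. First, $\Psi_0=1$, so that Eq.~(\ref{main})
reduces to Eq.~(\ref{low}) at $a=0$. Second, Eq.~(\ref{I0}) gives at low
voltage
\[
I\simeq G_AV\Big(\frac{2\mathcal{A}(0)}{\pi}\Big)^2
\frac{(2eV/\Omega)^{4a}}{\Gamma(4a+2)}\;.
\]
For slow relaxation and $E_c<\Delta$ one has $\mathcal{A}(0)=f(E_c)$, and for
fast relaxation Eq.~(\ref{A}) applies. These are Eqs.~(8) and (9) of
Ref.~\cite{rl}, with the current without environment written as $G_AV$. Third,
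we differentiate Eq.~(\ref{main}) and take $v^2-x^2$ as the integration
variable. For $v\to1$ and $a<1$ this gives
\[
g\simeq G_A\Big(\frac{\Delta}{\Omega}\Big)^{2a}
\frac{\Gamma(1-a)}{\Gamma(1+a)}\Big(\frac{2\delta}{\Delta}\Big)^{a-1}\;.
\]
Since here $F(2\Delta)=(2\Delta/\Omega)^a/\Gamma(1+a)$, this agrees with the
independently derived Eq.~(\ref{cusp}).

\section{Crossover to quasiparticle tunneling}
\label{sec6}

For $0<a<1$ the conductance (\ref{cusp}) diverges, so higher orders are needed.
We keep $R_E$, $C$ and the number of channels fixed, and let all $\tau_n$ be of
order $\tau\to0$. The crossover region turns out to be
$|\delta|\sim\tau^2\Delta$. Unlike the preceding sections, this one rests on a
power counting of the perturbation series. We identify and sum all terms of
leading order, but give no bound on the remainder of the series.

On the Keldysh contour, a term of the series is an integral over the times
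$t_j$ of vertices carrying the charges $q_j=\pm1$ (for $U$ and $U^\dagger$),
with $\sum_jq_j=0$. At long times, lines of the normal metal decay as $1/t$ and
quasiparticle lines as $e^{-i\Delta t}/\sqrt t$. Each pair of vertices, with $j$
later than $l$ on the contour, contributes $L(it_j-it_l)^{-q_jq_l}$, where
$L(it)\simeq(i\Omega t)^{-a}$. A singular dependence on $\delta$ can come only
from large time separations. We therefore group the vertices into short
clusters, separated by times of order $1/|\delta|$. Similar Coulomb-gas
arguments are used for Luttinger liquids \cite{cfw}.

Consider a cluster of $m$ vertices and total charge $q$, joined to the others
by $n_S$ quasiparticle lines and $n_N$ normal lines. These four integers have
the same parity. Conservation of the electrons of the normal metal requires
$n_N\ge|q|$. The bias factor $e^{-iqut}$ must be compensated by the phases of
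the quasiparticle lines, which requires $n_S\ge|q|$. By neutrality, the phase
correlators between clusters scale as $\prod|\delta|^{aq^2/2}$. Including its
time integration, each cluster thus contributes the factor
\begin{equation}
\tau^{m/2}|\delta|^{n_S/4+n_N/2+aq^2/2-1}\sim\tau^w\;,\qquad
w=\frac{m+n_S}{2}+n_N+aq^2-2\;.
\label{w}
\end{equation}
Each further order of an expansion in the duration of the cluster raises $w$
by 2. The time of the current vertex is not integrated, but the missing factor
$1/|\delta|$ is restored by the derivative with respect to $V$. A term of $g$
is therefore of order $\prod\tau^w$. Terms without charged clusters are an
exception: they depend smoothly on $V$ and contribute $O(\tau^2)$.

Only four kinds of cluster have $w<1$:
\begin{center}
\begin{tabular}{lccccc}
\hline
 & $\;m\;$ & $\;q\;$ & $\;n_S\;$ & $\;n_N\;$ & $\;w\;$\\
\hline
closed, second order & 2 & 0 & 0 & 0 & $-1$\\
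closed, fourth order & 4 & 0 & 0 & 0 & 0\\
quasiparticle self-energy & 2 & 0 & 2 & 0 & 0\\
injection vertex & 1 & $\pm1$ & 1 & 1 & $a$\\
\hline
\end{tabular}
\end{center}
A closed cluster with charge $\ell$ on the forward branch and $-\ell$ on the
backward branch describes a completed transfer of $\ell$ electrons. Its
coefficient is the regular part of the corresponding rate at the threshold.
The coefficient for $\ell=0$ is minus the sum of the others, by conservation of
probability. The second-order rate is zero for $\delta>0$, so its regular part
vanishes and the first row drops out. The leading terms are thus of order
$\tau^{2a}$. They contain two injection vertices and any number of clusters
with $w=0$. We sum the two kinds of these in turn.

The closed fourth-order clusters are ordinary Andreev events, with $\ell=2$ and
the rate $I_c/2e$. This rate is finite by Sec.~\ref{sec5}. An event at time
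$t_0$ does not couple to a vertex at $t<t_0$, because the contributions of the
two branches cancel. A vertex of charge $q$ at $t>t_0$ acquires the factor
\[
\Big[\frac{L(it_0-it)}{L(it-it_0)}\Big]^{2q}\simeq e^{2\pi iaq}\;.
\]
This is the phase jump caused by a charge $2e$ passing through the resistor.
Neutral clusters are unaffected, so the events are independent of each other.
If the current vertex, which is the latest one, belongs to such an event, we
obtain only the constant $I_c$. The sum over all events between the two
injection vertices multiplies $\langle U^\dagger(t)U(0)\rangle$ by
$e^{-\lambda t}$ for $t>0$. Hence $P$ is replaced by
\begin{equation}
\tilde P(E)=\frac1\pi\Re\int_0^\infty\D t\,
\frac{e^{(iE-\lambda)t}}{(i\Omega t)^a}
=\frac{\Gamma(1-a)}{\pi\Omega^a}\,
\Re\big[e^{-i\pi a/2}(\lambda-iE)^{a-1}\big]\;,\qquad
\lambda=\frac{I_c}{2e}\big(1-e^{-2\pi ia}\big)\;.
\label{Pt}
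\end{equation}
To first order in the phase jump, $\lambda=ieI_cR_E$ describes the mean voltage
drop across the resistor. The real part of $\lambda$ is a dephasing by shot
noise, of the kind known from nonequilibrium Luttinger liquids \cite{neq}.

Near the gap edge, $\psi_{n\sigma}\simeq d_{n\sigma}\pm d^\dagger_{n,-\sigma}$,
where $d$ annihilates a quasiparticle at the barrier. Its spectral density is
$\nu_S[\Delta/2(E-\Delta)]^{1/2}$, so its retarded propagator is
\begin{equation}
\mathcal{G}_0(E)=-\frac{\pi\nu_S}{\kappa(E)}\;,\qquad
\kappa(E)=\sqrt{2(\Delta-E-i0)/\Delta}\;.
\end{equation}
By Eq.~(\ref{ham}), $d^\dagger$ couples both to $cUe^{-iut}$ and to
$c^\dagger U^\dagger e^{iut}$. The operator $cU$ has the spectral density
$\nu_NF(|E|)$. The second-order self-energy is therefore
\[
\Sigma_n(E)=t_n^2\nu_N[\chi(E-u)+\chi(E+u)]\;,\qquad
\chi(\omega)=\int_0^\infty\D E'\,\frac{2\omega F(E')}{(\omega+i0)^2-E'^2}\;.
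\]
It is needed at $E=u=\Delta$. The first term vanishes there, since
$\chi(\omega)=O(|\omega|^a)$. An integration by parts in the second term gives
\begin{equation}
\Sigma_n=-\frac{\tau_n\zeta}{4\pi\nu_S}\;,\qquad
\zeta=\frac1\pi\int\D E\,P(E)\ln\Big|\frac{E+2\Delta}{E-2\Delta}\Big|
+iF(2\Delta)\;.
\label{zeta}
\end{equation}
The real part is an attraction to the barrier, induced by the environment. The
imaginary part describes the absorption of the quasiparticle into the
condensate together with a second electron. The inverse process is forbidden
at $T=0$. Quasiparticle lines thus run only forward along the contour, and
closed loops of self-energy clusters vanish. Moreover, an absorption event is
later than both injection vertices, so its phase jump does not affect them.

What remains is a one-particle problem with a complex contact potential, driven
by a weak source. The dressed propagator is
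\[
\mathcal{G}_n=\frac{1}{\mathcal{G}_0^{-1}-\Sigma_n}
=-\frac{\pi\nu_S}{\kappa-\tau_n\zeta/4}\;.
\]
The source $t_ncUe^{-iut}$ has the spectrum $t_n^2\nu_N\tilde F(u-E)$, where
$\tilde F'=\tilde P$. Per unit source strength, quasiparticles escape into the
bulk at the rate $2|\mathcal{G}_n|^2\Im\mathcal{G}_0^{-1}$ and are absorbed at
the rate $-2|\mathcal{G}_n|^2\Im\Sigma_n$. The total charge transferred is $e$
in the first case and $2e$ in the second. Summing over spins and channels and
differentiating with respect to $V$, we arrive at
\begin{equation}
g(V)=\frac{2e^2}{h}\sum_n\tau_n\int_{-\infty}^\infty\D E\,\tilde P(eV-E)\,
\frac{\frac12\tau_nF(2\Delta)-\Im\kappa(E)}
{|\kappa(E)-\tau_n\zeta/4|^2}\;.
\label{cross}
\end{equation}
The integral converges for $0<a<1$ and is smooth at $eV=\Delta$. The omitted
terms are of relative order $\tau^{2a}$, $\tau$ and $\tau^{2-2a}$, up to
logarithms. The result is therefore not uniform as $a\to0$ or $a\to1$.

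Equation~(\ref{cross}) contains no adjustable broadening. For fast charge
relaxation, $I_c$ is given by Eq.~(\ref{main}) at $v=1$, and
\[
\zeta=\frac{(2\Delta/\Omega)^a}{\Gamma(1+a)}\Big(\tan\frac{\pi a}{2}+i\Big)\;.
\]
For $\delta\gg\tau^2\Delta$ we may put $\tilde P=P_0$ and drop $\tau_n$ in the
denominator. This reproduces Eq.~(\ref{cusp}), including its amplitude. For
$-\delta\gg\tau^2\Delta$ the term $\Im\kappa$ dominates. It gives the standard
quasiparticle conductance \cite{ing}, which is proportional to
$\tau|\delta|^{a-1/2}$. Hence $g$ has a peak in the crossover region for
$R_E<h/4e^2$, whereas for larger resistances it continues to rise above the
gap.

The method can also be checked without environment. Then the injection vertices
have $w=0$ and must be summed too. This adds $\chi(0)=-i\pi$ to the self-energy
and gives, per channel,
$g=(2e^2/h)\,\tau(\tau/2-\Im\kappa)/|\kappa-i\tau/2|^2$ at $E=eV$. That is the
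formula of Blonder, Tinkham and Klapwijk \cite{btk} near the gap edge. Its peak
value is $4e^2/h$, however weak the tunneling.

A resistor changes this conclusion. If all $\tau_n$ are multiplied by a factor
$\beta$, and $\delta$ by $\beta^2$, then $\lambda$ is multiplied by $\beta^2$ and
Eq.~(\ref{cross}) by $\beta^{2a}$. In particular,
\begin{equation}
g(\Delta/e)\propto\tau^{4R_E/R_Q}\qquad(0<R_E<h/2e^2,\ \tau\to0)\;.
\label{peak}
\end{equation}

\section{Conclusion}
\label{sec7}

We have extended the low- and high-impedance results of Ref.~\cite{hk} to an
arbitrary environment. The threshold singularity of the Andreev conductance is
determined by $P(E)$ alone, through Eq.~(\ref{thr}). For a resistor of any size
with fast charge relaxation, Eq.~(\ref{main}) gives the whole subgap
characteristic. It contains the logarithm of Ref.~\cite{hk} and the low-voltage
law of Ref.~\cite{rl} as limits. The fourth-order conductance diverges at the
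gap only for $R_E\le h/2e^2$. Below this resistance, the sum of the leading
higher-order terms gives the line shape (\ref{cross}) and the scaling law
(\ref{peak}). Finite temperatures, diffusive interference in the electrodes,
and the crossover in the ideal limit $R_E=\infty$ have not been treated.

\end{document}
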